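\documentclass[envcountsect,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\SetAlgorithmName{Mechanism}{mechanism}{List of Mechanisms}
\newcommand{\MAX}{\mathsf{MAX}}
\newcommand{\APX}{\mathsf{APX}}
\newcommand{\OPT}{\mathsf{OPT}}
\begin{document}

\title{Budget Feasible Mechanisms on Matroids: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A buyer with a budget and additive values wants to purchase an independent set of a matroid, whose elements are sellers with private costs. Leonardi, Monaco, Sankowski and Zhang proved that a deterministic, polynomial time, individually rational, truthful and budget feasible mechanism can obtain a quarter of the optimal value. We give a short, self-contained proof. The buyer holds an affordable set and repeatedly posts prices at which the budget would buy twice its value. The approximation ratio is read off from the last round, and truthfulness needs no case analysis. For matroid intersections with an $\alpha$-approximation blackbox, the same proof gives the ratio $\alpha+3$, compared with the earlier $3\alpha+1$ and $2\alpha+2$, and uses only $O(\log n)$ calls to the blackbox. We also give a short analysis of the original mechanisms.
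\end{abstract}

\section{Introduction}

In a procurement auction a buyer purchases items from sellers who know their own costs and may misreport them. To make honesty a best strategy, the buyer usually has to pay more than cost. Singer~\cite{Singer} asked how much value can be obtained when these payments must fit in a fixed budget. We consider this question when the values are additive and the purchased set must be independent in a matroid.

The main theorem of Leonardi, Monaco, Sankowski and Zhang~\cite{LMSZ} gives a deterministic $4$-approximation for this problem. Their mechanism sorts the sellers by declared cost per unit of value, deletes them in that order, and derives a payment rate from the point where it stops. A false bid can change the order, the stopping point and the rate. Their truthfulness proof tracks these effects through four lemmas, three of which have several cases. Their approximation proof distinguishes whether or not the budget is exhausted, and compares the last two iterations.

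\medskip
\noindent{\bf Our Results.}
In Section~\ref{sec:matroid} we prove the $4$-approximation theorem with a mechanism that uses a bid only to decide whether a posted price is accepted. There is no ordering of bids, no critical seller and no threshold payment to estimate. Individual rationality and budget feasibility hold by construction. Truthfulness holds because prices never rise. The ratio is $1+1+2$: one unit for the set the buyer holds, one for the sellers who accept the last offer, and two for those who refuse it.

Section~\ref{sec:intersection} applies the same proof to matroid intersections, where it improves the ratio $3\alpha+1$ of~\cite{LMSZ} to $\alpha+3$. The formal statements in~\cite{LMSZ} name particular mechanisms, so Section~\ref{sec:original} proves the guarantees for those mechanisms too, again without the case distinctions. That section and Section~\ref{sec:matroid} are independent of each other. We do not treat the separate result of~\cite{LMSZ} on XOS valuations.

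\medskip
\noindent{\bf Related Work.}
Amanatidis, Birmpas and Markakis~\cite{ABM} obtained the ratio $2\alpha+2$ for every independence system, and hence $4$ for matroids. Theirs is the simplest earlier proof that we know. Like~\cite{LMSZ}, it builds on Goel, Nikzad and Singla~\cite{GNS} and deletes sellers in order of cost per value. It shows that the allocation is monotone, takes the payments from Myerson's lemma~\cite{Myerson}, and must then bound these payments by the budget. Our estimate of the value of the refusing sellers is the standard one from this line of work.

Our mechanism is a descending clock auction, and the truthfulness of such auctions is well known; see Milgrom and Segal~\cite{MS}. Its design comes from the \textsc{Iterative-Pruning} auction of Balkanski, Garimidi, Gkatzelis, Schoepflin and Tan~\cite{BGGST}, a $4.75$-approximation for monotone submodular valuations. The idea of starting from the best seller, and setting the latest solution aside while the others face a doubled target, is theirs. We double the value of an affordable set that is actually held, and we price all other sellers at once by their weights. As a result, no held set has to be repaired at the end, and no losses from earlier rounds have to be summed.

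Better constants are known through more involved arguments. Without a matroid constraint, Gravin, Jin, Lu and Zhang~\cite{GJLZ} achieve $3$. Han and Lu~\cite{HL} give a deterministic clock auction with ratio $3.796$ for monotone submodular valuations, a class that contains weighted matroid rank functions. It uses two pricing stages, a logarithmic potential and numerically tuned parameters.

\section{Preliminaries}

\paragraph{Matroids.}
Let $\mathcal M=(E,\mathcal I)$ be a matroid on $n$ elements, given by an independence oracle, with public weights $w_e$. For a vector $x$ and a set $X\subseteq E$, write $x(X)=\sum_{e\in X}x_e$. After discarding useless elements, we may assume that $E\neq\emptyset$, that all weights are positive and that all singletons are independent. Let $\tau$ be a heaviest element. For $A\subseteq E$, let $\MAX(A)$ be the maximum-weight independent subset of $A$ found by the greedy algorithm. All ties are broken by fixed rules that ignore the bids.

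\paragraph{Mechanisms.}
The buyer has a budget $b>0$. Each element $e$ has a private cost $c_e$ and submits a bid $d_e$. As in~\cite{LMSZ}, both lie in $[0,b]$; Section~\ref{sec:remarks} removes the upper bound. A mechanism buys an independent set, whose members are the \emph{winners}. A winner $e$ receives a payment $p_e$ and has utility $p_e-c_e$. The other elements receive nothing and have utility $0$.

Let $\OPT$ be a heaviest independent set with $d(\OPT)\le b$. A mechanism is
\begin{itemize}
\item \emph{individually rational} if every winner is paid at least its bid;
\item \emph{truthful} if bidding $c_e$ maximizes the utility of $e$, whatever the other bids are;
\item \emph{budget feasible} if the payments total at most $b$;
\item \emph{$\gamma$-competitive} if the winners have total weight at least $w(\OPT)/\gamma$.
\end{itemize}

We use the following form of the elementary fact that threshold payments are truthful.

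\begin{lemma}\label{lem:criterion}
An individually rational mechanism is truthful if it has this property: a winner who is paid $q$ still wins, and is still paid $q$, when its bid is replaced by any bid below $q$.
\end{lemma}
\begin{proof}
Bidding $c_e$ gives nonnegative utility, so only a bid that wins a payment $q>c_e$ could do better. But then the bid $c_e$ also wins the payment $q$.
\qed
\end{proof}

\section{A Mechanism for Matroids}\label{sec:matroid}

The buyer always holds an independent set $S$ that it can afford at prices its members accept. At first this is $\tau$ alone, at price $b$. In each round the prices in $S$ are frozen, and everyone else is offered the rate at which the budget buys weight $2w(S)$. If an independent set heavier than $2w(S)$ accepts, the buyer replaces $S$ by an affordable part of that set. Otherwise the auction ends.

\begin{algorithm}[ht]
\DontPrintSemicolon
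\KwIn{$\mathcal M=(E,\mathcal I)$, weights $w$, bids $d$, budget $b$}
$S\gets\{\tau\}$ and $p_\tau\gets b$\;
\While{true}{
 $p_e\gets b\,w_e/(2w(S))$ for every $e\in E\setminus S$\label{ln:price}\;
 $A\gets\{e\in E\setminus S: d_e\le p_e\}$ and $I\gets\MAX(A)$\label{ln:accept}\;
 \If{$w(I)\le 2w(S)$}{
  \Return the heavier of $S$ and $I$, paying $p_e$ to each member $e$\;
 }
 $S\gets$ the longest prefix of $I$, listed heaviest first, of weight at most $2w(S)$\label{ln:update}\;
}
\caption{Posted prices for procuring an independent set}
\label{mech}
\end{algorithm}

\begin{theorem}\label{thm:main}
Mechanism~\ref{mech} is deterministic and runs in polynomial time. It is $4$-competitive, truthful, individually rational and budget feasible.
\end{theorem}

The prices in Line~\ref{ln:price} are chosen so that, for every $X\subseteq E\setminus S$,
\begin{equation}\label{eq:afford}
p(X)\le b \quad\Longleftrightarrow\quad w(X)\le 2w(S).
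\end{equation}

\subsection{Approximation}

We first check that the mechanism stops quickly.

\begin{lemma}\label{lem:growth}
Each execution of Line~\ref{ln:update} multiplies $w(S)$ by more than $4/3$.
\end{lemma}
\begin{proof}
By induction $w(S)\ge w_\tau$, so any two elements together weigh at most $2w(S)$. Since $w(I)>2w(S)$, the new set $S'$ is a proper prefix of $I$ with at least two elements. The next element $e$ of $I$ is no heavier than either of them, so
$2w(S)<w(S')+w_e\le\frac32\,w(S')$.
\qed
\end{proof}

As $w_\tau\le w(S)\le n w_\tau$, there are at most $1+\log_{4/3}n$ rounds. Each takes polynomial time.

\begin{lemma}\label{lem:approx}
In the last round, $w(\OPT)\le 3w(S)+w(I)$.
\end{lemma}
\begin{proof}
The part of $\OPT$ in $S$ weighs at most $w(S)$. The part in $A$ is independent, so it weighs at most $w(I)$. The remaining part $R$ consists of elements that bid above their prices. Hence $p(R)\le d(R)\le b$, and \eqref{eq:afford} gives $w(R)\le 2w(S)$.
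\qed
\end{proof}

The mechanism buys the heavier of $S$ and $I$, so it is $4$-competitive.

\subsection{Individual Rationality and Budget Feasibility}

Call a set $X$ \emph{affordable} if it is independent, $p(X)\le b$, and $d_e\le p_e$ for all $e\in X$. The initial set $\{\tau\}$ is affordable. By~\eqref{eq:afford}, so is every subset of $I$ of weight at most $2w(S)$. Thus each set $S$ is affordable when it is chosen, and it stays so while it is held, because its prices are frozen. The set $I$ of the last round is affordable as well. The purchased set is one of these two, which proves both properties.

\subsection{Truthfulness}

No price ever rises, since $w(S)$ increases and Line~\ref{ln:price} only sets prices below $b$. Suppose that $e$ wins and is paid $q$, so that $d_e\le q$. Every price offered to $e$ was at least $q$. Its bid is read only in the tests $d_e\le p_e$ of Line~\ref{ln:accept}, and every bid of at most $q$ passes all of them. All such bids therefore produce the same run, and Lemma~\ref{lem:criterion} applies. This completes the proof of Theorem~\ref{thm:main}.\qed

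\subsection{Remarks}\label{sec:remarks}

If costs and bids may exceed $b$, first discard all elements that bid above $b$, and buy nothing if none remain. This does not change $\OPT$. It also preserves the property in Lemma~\ref{lem:criterion}, because a winner's payment $q$ is at most $b$, so a bid below $q$ is never discarded.

The factor $4$ is exact for Mechanism~\ref{mech}. Take four elements with all subsets independent, weights $1,1,1-\varepsilon,1-\varepsilon$ and costs $0,0,b/2,b/2$. The last two refuse the first offer. The mechanism obtains $1$, while the optimum is $4-2\varepsilon$.

\section{A Mechanism for Matroid Intersections}\label{sec:intersection}

The exchange property was used only to compute $\MAX$. Now let $\mathcal I$ be any family closed under taking subsets, such as the common independent sets of several matroids. Let $\APX$ be a deterministic polynomial time $\alpha$-approximation algorithm for the problem without costs. That is, given $A\subseteq E$, it returns an independent set $\APX(A)\subseteq A$ such that $w(X)\le\alpha\,w(\APX(A))$ for every independent $X\subseteq A$.

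\begin{theorem}\label{thm:intersection}
With $\APX$ in place of $\MAX$, Mechanism~\ref{mech} is $(\alpha+3)$-competitive and keeps all the other properties in Theorem~\ref{thm:main}. It calls $\APX$ at most $1+\log_{4/3}n$ times.
\end{theorem}
\begin{proof}
The optimality of $I$ was used once, to bound $w(\OPT\cap A)$ in Lemma~\ref{lem:approx}. That bound becomes $\alpha\,w(I)$, so $w(\OPT)\le 3w(S)+\alpha\,w(I)$. The rest of the proof is unchanged.
\qed
\end{proof}

We have $\alpha+3\le 2\alpha+2\le 3\alpha+1$, and both inequalities are strict when $\alpha>1$. For example, the greedy algorithm is a $k$-approximation on the intersection of $k$ matroids~\cite{KH}, and with it the ratio is $k+3$.

\section{The Original Mechanisms}\label{sec:original}

Lemma~\ref{lem:criterion} also removes the case analysis for the two mechanisms of~\cite{LMSZ}. We describe them together; the one for matroids has $\APX=\MAX$ and $\alpha=1$.

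Number the elements other than $\tau$ as $1,\dots,m$ so that the rates $\rho_e=d_e/w_e$ are nonincreasing. Put $\rho_0=\infty$, $\rho_{m+1}=0$ and $I_j=\APX(\{j,\dots,m\})$. Here $\APX$ sees only the set of elements, not this numbering. Let $i\ge1$ be the first index with $\rho_i\,w(I_i)\le b$, and let
\[
r=\min\{\rho_{i-1},\ b/w(I_i)\},
\]
where $b/0=\infty$. If $w(I_i)>w_\tau$, the mechanism buys $I_i$ and pays $r w_e$ to each member $e$. Otherwise it buys $\tau$ for $b$.\footnote{This is the reading used in the proofs of~\cite{LMSZ}. The pseudocode in the arXiv version omits the update of the rate inside the loop and, for intersections, the deletion of $\tau$.}

\begin{theorem}[\cite{LMSZ}; see also \cite{ABM}]
This deterministic polynomial time mechanism is $(2\alpha+2)$-competitive, truthful, individually rational and budget feasible. In particular, it is $4$-competitive for matroids and $(3\alpha+1)$-competitive in general.
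\end{theorem}
\begin{proof}
Let $R=\OPT\cap\{1,\dots,i-1\}$. Every independent set with at most one element outside $\{i,\dots,m\}$ weighs at most $U=w_\tau+\alpha\,w(I_i)$. Hence $w(\OPT\setminus R)\le U$. If $R$ is nonempty, then $i>1$ and
\[
\rho_{i-1}\,w(R)\le d(R)\le b<\rho_{i-1}\,w(I_{i-1})\le\rho_{i-1}\,U .
\]
Thus $w(\OPT)\le 2U\le(2\alpha+2)\max\{w_\tau,w(I_i)\}$.

Individual rationality and budget feasibility follow from $d_\tau\le b$ and $\rho_i\le r\le b/w(I_i)$.

For truthfulness, note that the bid of $\tau$ is never read. Let a winner $e\ne\tau$ change its rate to any value below $r$. Since $r\le\rho_{i-1}$, the first $i-1$ elements keep their places, so the sets $I_1,\dots,I_i$ and the first $i-1$ tests are unchanged. All later rates are at most $r\le b/w(I_i)$, so the test at $i$ still succeeds. The winners and payments are therefore the same, and Lemma~\ref{lem:criterion} applies.
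\qed
\end{proof}

\begin{thebibliography}{10}

\bibitem{ABM}
G.~Amanatidis, G.~Birmpas, and E.~Markakis.
Coverage, matching, and beyond: New results on budgeted mechanism design.
In \emph{WINE}, 2016. arXiv:1610.00901.

\bibitem{BGGST}
E.~Balkanski, P.~Garimidi, V.~Gkatzelis, D.~Schoepflin, and X.~Tan.
Deterministic budget-feasible clock auctions.
In \emph{SODA}, pages 2940--2963, 2022. arXiv:2107.09239.

\bibitem{GNS}
G.~Goel, A.~Nikzad, and A.~Singla.
Mechanism design for crowdsourcing markets with heterogeneous tasks.
In \emph{HCOMP}, pages 77--86, 2014.

\bibitem{GJLZ}
N.~Gravin, Y.~Jin, P.~Lu, and C.~Zhang.
Optimal budget-feasible mechanisms for additive valuations.
\emph{ACM Transactions on Economics and Computation}, 8(4):21:1--21:15, 2020.

\bibitem{HL}
K.~Han and P.~Lu.
Improved budget-feasible mechanisms for submodular valuations: Beating 4 deterministically in linear time.
arXiv:2612.47310, 2026.

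\bibitem{KH}
B.~Korte and D.~Hausmann.
An analysis of the greedy heuristic for independence systems.
\emph{Annals of Discrete Mathematics}, 2:65--74, 1978.

\bibitem{LMSZ}
S.~Leonardi, G.~Monaco, P.~Sankowski, and Q.~Zhang.
Budget feasible mechanisms on matroids.
arXiv:1612.03150, 2016. Journal version in \emph{Algorithmica}, 83, 2021.

\bibitem{MS}
P.~Milgrom and I.~Segal.
Clock auctions and radio spectrum reallocation.
\emph{Journal of Political Economy}, 128(1):1--31, 2020.

\bibitem{Myerson}
R.~B. Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem{Singer}
Y.~Singer.
Budget feasible mechanisms.
In \emph{FOCS}, 2010. arXiv:1002.2334.

\end{thebibliography}

\end{document}
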